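# Admittance of two-dimensional quantum wires with many modes, at all frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the current conserving admittance of a two-dimensional ballistic conductor in the limit of many modes. The shape, the number of probes and the smooth internal electric and magnetic fields are arbitrary, provided that the Fermi energy lies above the potential and almost every classical trajectory escapes. The Thomas-Fermi emittance converges, in the mean over Fermi energy, to the covariance between the entrance and exit probes of a classical electron. At fixed Fermi energy, the admittance with nonlocal dynamic screening converges to a classical expression, in measure over frequency. For the T-shaped wire the limiting emittance is inductive for every stub, so its capacitive windows occupy a vanishing fraction of high energies.

---

A coherent conductor driven by alternating voltages stores charge, and the potential of this charge acts back on the currents. Büttiker, Prêtre and Thomas [1] showed how to include this effect so that current is conserved. To first order in frequency their theory involves the partial densities of states (PDOS) [2]. Wang and Guo [3] gave the first application in two dimensions. They treated a T-shaped wire numerically, in its lowest subband, and found that the response alternates between capacitive and inductive. They left open the cases of many modes, magnetic fields and higher orders in frequency.

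Later work explained the evanescent correction to their sum rule and extended the numerics to several modes [4] and to finite frequency [5]. Analytic results with many modes exist for perfect wires and adiabatic contacts [6], and for ensemble averages over chaotic cavities with a uniform internal potential [7]. Classical trajectory models have long been used for ballistic contacts and junctions [8]. The closest rigorous results concern energy averaged weak limits of scattering states [9], the scattering matrix under an assumed resolvent bound [10], and the response of confined noninteracting fermions [11].

These results do not give the admittance of an individual conductor of general shape. The screening term of the emittance is nonlinear in the local densities of states, so weak limits do not determine it. Also, the response at zero temperature and real frequency involves arbitrarily long times, for which semiclassical propagation fails. The purpose of this paper is to overcome both difficulties and then to settle the sign of the many-mode emittance of the T-shaped wire.

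We consider a bounded region $\Omega$ with piecewise smooth hard walls and no cusps. Straight probes $\{x\ge0,\ 0<y<W_\beta\}$, each with its own coordinates, are attached to it. With $2m=e=1$ and spin omitted,
$$H=(-i\hbar\nabla-\mathbf A)^2+V .$$
Here $\mathbf A$ and the equilibrium potential $V$ are smooth and vanish in the probes. The temperature is zero, the Fermi energy is $E>\max V$, and $\nu_0=1/4\pi\hbar^2$ is the free density of states. The many-mode limit is $\hbar\to0$. For $\mathbf A=V=0$ it amounts to raising the Fermi energy of a fixed sample.

A classical state of energy $E$ is a position $\mathbf r$ and a direction $\theta$, and we write $\Phi_t$ for the flow. The state is *regular* if its trajectory comes from some probe $\beta$, is reflected finitely often in $\Omega$, always transversally and away from corners, and leaves through some probe $\alpha$. Such states form open sets $\Gamma_{\alpha\beta}$. Our only dynamical assumption is

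**(H)** Almost every classical state of energy $E$ is regular.

Let $p_{\alpha\beta}(\mathbf r,E)$ be the fraction of directions at $\mathbf r$ that belong to $\Gamma_{\alpha\beta}$. Put $p^{\rm in}_\beta=\sum_\alpha p_{\alpha\beta}$ and $p^{\rm out}_\alpha=\sum_\beta p_{\alpha\beta}$.

We label a trajectory $\mathbf r_\rho(t)$ by its entrance data $\rho=(\beta,y,\eta)$ at $x=0$, $t=0$. The transverse momentum $\eta$ lies in $(0,\sqrt E)$ and $|y|<W_\beta$; a negative $y$ stands for position $|y|$ and momentum $-\eta$. With $d\rho=\sum_\beta dy\,d\eta$, Liouville's theorem and (H) give
$$\langle F\rangle\equiv\int F\,\frac{d\mathbf r\,d\theta}{2\pi}=\frac1\pi\int F\,d\rho\,dt. \tag{1}$$

We first recall the low-frequency formalism [1,2]. Let $P^{\rm in}_\beta$ and $P^{\rm out}_\alpha$ project on the scattering states that come from $\beta$ and that leave through $\alpha$. The local PDOS is defined by the derivative of the scattering matrix with respect to $V(\mathbf r)$. By first-order perturbation theory it equals
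$$\nu_{\alpha\beta}(\mathbf r,E)={\rm Re}\,\langle\mathbf r|P^{\rm out}_\alpha\,\delta(E-H)\,P^{\rm in}_\beta|\mathbf r\rangle .$$
Summing over $\alpha$, over $\beta$, or over both gives the injectivity $\nu^{\rm in}_\beta$, the emissivity $\nu^{\rm out}_\alpha$ and the local density of states $\nu$. With Thomas-Fermi screening the term of the admittance linear in $\omega$ is $-i\omega\hat g_{\alpha\beta}$, with emittance
$$\hat g_{\alpha\beta}=\int_\Omega\Big(\nu_{\alpha\beta}-\frac{\nu^{\rm out}_\alpha\nu^{\rm in}_\beta}{\nu}\Big)d\mathbf r . \tag{2}$$
This is the quantity of Ref. [3], with the exact global PDOS in place of its energy-derivative approximation. Its rows and columns sum to zero.

**(A)** *Let (H) hold for almost every $E$ in a compact interval $I$ above $\max V$. Then $\nu_{\alpha\beta}/\nu_0\to p_{\alpha\beta}$ in $L^1(\Omega\times I)$, and*
$$\int_I\Big|\frac{\hat g_{\alpha\beta}}{\nu_0}-\mathcal E_{\alpha\beta}\Big|\,dE\to0,\qquad \mathcal E_{\alpha\beta}=\int_\Omega\big(p_{\alpha\beta}-p^{\rm out}_\alpha p^{\rm in}_\beta\big)\,d\mathbf r. \tag{3}$$

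The absolute value is inside the integral, so the classical formula holds at most individual energies. It cannot hold at all of them: even for a perfect wire, $\hat g$ diverges at each subband threshold.

At finite frequency we use time-dependent Hartree theory with the full Lindhard function. For potential profiles $U,U'$ the Kubo formula reads
$$Y(U,U';\omega)=\int\frac{i\,M(U,U';dw)}{\omega-w},\qquad M=\frac1{\hbar\nu_0}{\sum_{j,l}}'\,|w|\,\overline{U_{lj}}\,U'_{lj}\,\delta\Big(w-\frac{E_l-E_j}\hbar\Big)dw. \tag{4}$$
The sum runs over ordered pairs of states, discrete or continuous, on opposite sides of $E$. For real $U$, a potential $U'e^{-i\omega t}$ makes the total of $U$ over the electrons decrease at the rate $\nu_0Ye^{-i\omega t}$. With $n(\mathbf r)$ the electron density, the $f$-sum rule is
$$M(U,U;\mathbb R)=\frac2{\nu_0}\int n\,|\nabla U|^2d\mathbf r. \tag{5}$$

The diamagnetic inequality for the heat kernel [12] gives, at every point,
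$$n(\mathbf r)\le e^{E}\langle\mathbf r|e^{-H}|\mathbf r\rangle\le e^{E+\|V\|_\infty}\nu_0 . \tag{6}$$
Hence $M$ is continuous in the norm $\|\nabla U\|_2$, uniformly in $\hbar$. It therefore extends from smooth profiles of bounded support to Lipschitz profiles that are constant in each probe. Indeed, switching such a profile off over a length $l$ changes $\nabla U$ by $O(l^{-1/2})$ in $L^2$.

Let $\chi_\beta$ be the profile created by a unit voltage at probe $\beta$. It is Lipschitz, equals $\delta_{\alpha\beta}$ in probe $\alpha$, and $\sum_\beta\chi_\beta=1$. Let the interaction be $K(\mathbf r,\mathbf r')/\nu_0$, where $K$ is any real positive semidefinite $C^2$ kernel vanishing outside $\Omega\times\Omega$. This scaling keeps the screening length fixed, as happens when the Fermi energy of a two-dimensional gas is raised. By Mercer's theorem $K=\sum_j\kappa_j\otimes\kappa_j$, with $\sum_j\|\nabla\kappa_j\|_2^2<\infty$.

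The self-consistent potential is $U=\chi_\beta+\sum_ju_j\kappa_j$, with $i\omega u_j=Y(\kappa_j,U)$. Apart from the geometric capacitance between the contacts, the total current in probe $\alpha$ is $\nu_0Y(\chi_\alpha,U)$. In block notation the admittance is thus
$$g_{\alpha\beta}(\omega)/\nu_0=Y_{\alpha\beta}-Y_{\alpha\kappa}\,(-i\omega+Y_{\kappa\kappa})^{-1}\,Y_{\kappa\beta}. \tag{7}$$
It conserves current because $\sum_\alpha\nabla\chi_\alpha=0$. Let $g^{\rm cl}$ be the right side of (7) with $Y$ replaced by
$$Y^{\rm cl}(U,U';\omega)=\int_0^\infty e^{i\omega t}\,\big\langle(\overline{\dot U}\circ\Phi_t)\,\dot U'\big\rangle\,dt=\int\frac{i\,M^{\rm cl}(dw)}{\omega-w},$$
where the dot is the derivative along the flow.

**(B)** *At every $E$ satisfying (H), $M\to M^{\rm cl}$ in total variation. For any strength of $K$, $g_{\alpha\beta}/\nu_0\to g^{\rm cl}_{\alpha\beta}$ locally uniformly for ${\rm Im}\,\omega>0$, and in measure on every bounded interval of real $\omega$.*

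No average over energy, temperature or samples is taken in (B).

The T-shaped wire has $\mathbf A=V=0$ and $\Omega=(0,a)\times(0,1+b)$, with probes attached to both vertical sides along $0<y<1$. The wire of Ref. [3] has $a=b=1$. A negative $\mathcal E_{11}$ means an inductive response.

**(C)** *For all $a,b>0$, (H) holds and $\mathcal E_{11}<0$. For $b\le1$, with $c=b/(1+b)$,*
$$\frac{\mathcal E_{11}}{|\Omega|}\le-\frac14\,\frac{2\ln2-1}{2\ln2+1},\qquad \lim_{a\to\infty}\frac{\mathcal E_{11}}{|\Omega|}=-\frac14+c-\Big(\frac12+\ln2\Big)c^2. \tag{8}$$
*The constant is optimal, since the limit equals it at $b=1/(2\ln2)$.*

The derivations of (A) and (B) rest on two properties of wave packets. Put $L=(H-E)/\hbar$. We call a family of states $\phi$ a *packet with measure $\mu$* if the following hold:

- $\|L^j\phi\|$ is bounded for $j=0,1,2$.
- $\langle\phi,{\rm Op}(\sigma)\phi\rangle\to\int\sigma\,d\mu$ for smooth symbols $\sigma$ of compact support away from the walls, and $\|\phi\|^2$ tends to the mass of $\mu$.
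- $\mu$ is carried by regular states, and no $\Phi_{t*}\mu$ gives weight to the walls.

If $\phi$ is a packet, so is ${\rm Op}(\sigma)\phi$, with measure $|\sigma|^2\mu$.

**(i)** *$e^{-itL}\phi$ is a packet with measure $\Phi_{t*}\mu$.*

Take $\sigma$ supported near a regular state that is off the walls at times $0$ and $t$, and transport it by the flow. It suffices to show that its expectation in $u=e^{-itL}\phi$ changes by $o(1)$. A partition of unity then shows that every limit measure of $u$ is at least $\Phi_{t*}\mu$, and unitarity forces equality.

Between reflections this is Egorov's theorem [13]. At a reflection we use a commutator, as in Ref. [14]. Take the distance to the wall as a coordinate, with momentum $p_\perp$, gauge away the normal component of $\mathbf A$, and absorb the Jacobian. Then $H-E=p_\perp^2-\mathcal R$, where $\mathcal R$ differentiates only along the wall. Its symbol $\mathcal R_0$ is positive by transversality.

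The transported symbol consists of two smooth functions $\sigma_\pm$ on the sheets $p_\perp=\pm\sqrt{\mathcal R_0}$, which agree on the wall. Quantizing in the tangential variable only, put
$$\Sigma={\rm Op}\Big(\frac{\sigma_++\sigma_-}2\Big)+{\rm Op}\Big(\frac{\sigma_+-\sigma_-}{2\sqrt{\mathcal R_0}}\Big)p_\perp .$$
Since $\Sigma u$ vanishes on the wall, the time derivative of $\langle u,\Sigma u\rangle$ is the expectation of $\dot\Sigma+(i/\hbar)[H,\Sigma]$, with no boundary term. This operator is quadratic in $p_\perp$, and its principal symbol vanishes on both sheets. It is therefore a bounded operator times $H-E$, plus $\hbar$ times a quadratic in $p_\perp$ with bounded coefficients. By the local elliptic estimate its expectation is $O(\hbar)$. This proves (i).

**(ii)** *Let $d_{\alpha\beta}(\epsilon)=\langle P^{\rm out}_\alpha\phi,\delta(\epsilon-L)P^{\rm in}_\beta\phi\rangle$. Then $\int d_{\alpha\beta}\,d\epsilon\to\mu(\Gamma_{\alpha\beta})$. Moreover, every sequence $\hbar\to0$ has a subsequence along which $d_{\alpha\beta}$ converges in $L^1_{\rm loc}$.*

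Extend each probe to an infinite strip. Let $J(x)$ rise smoothly from 0 to 1 on $0<x<1$, and let $W_\pm$ be the wave operators. Fix $\delta>0$. By (i) we can choose a large $t$, and smooth cutoffs $\psi$ and $\zeta$ with compact supports in $x>2$ and $p_x>0$, such that for small $\hbar$
$$\|u-Jv\|<\delta,\qquad u=e^{-itL}\phi,\quad v=\zeta(p_x)\psi(x)u .$$
The free evolution carries $v$ outward. By nonstationary phase, after a time $t'\ge0$ this state and its $x$-derivative are $O(\hbar^N(1+t')^{-N})$ on $0<x<1$, for every $N$. Cook's formula then gives $W_+v=Jv+o(1)$. Thus $\phi$ lies within $2\delta$ of $e^{itL}W_+v$, which has two consequences.

First, if $\mu$ is carried by $\Gamma_{\alpha\beta}$, then $P^{\rm out}_\alpha\phi=\phi+o(1)$. Running time backward gives $P^{\rm in}_\beta\phi=\phi+o(1)$. A general packet is, up to an arbitrarily small norm, a sum of packets ${\rm Op}(\sigma)\phi$ of this kind. This proves the first assertion. It also shows that $P^{\rm out}_\alpha\phi$ and $P^{\rm in}_\beta\phi$ are arbitrarily close to packets.

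Second, the outgoing channel amplitudes of $e^{itL}W_+v$ are
$$\frac{e^{it\epsilon}\zeta(\xi_n)}{\sqrt{4\pi\xi_n}}\int e^{-i\xi_nx/\hbar}\,\psi\,u_n\,dx,\qquad \xi_n=\sqrt{E+\hbar\epsilon-\eta_n^2},\quad \eta_n=\frac{n\pi\hbar}{W},$$
where $u_n$ is the component of $u$ in mode $n$. Since $\partial_\epsilon\xi_n/\hbar=1/2\xi_n$ is bounded on the support of $\zeta$, this $\ell^2$-valued function of $\epsilon$ is bounded and Lipschitz, uniformly in $\hbar$. Hence $d_{\alpha\beta}$ is arbitrarily close in $L^1$ to a bounded, uniformly Lipschitz function. The Arzelà-Ascoli theorem completes the proof of (ii).

To obtain (A) we apply (ii) to a point source. We need the classical fact that almost no trajectory returns to its starting position. A return in the same direction would make it periodic, hence not regular. Transversal self-crossings occur at countably many times on each trajectory, and so form a null set by (1).

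Suppose that returns in the opposite direction occurred on a set of positive measure. There $\rho\circ\iota=\rho$, where $\iota(\mathbf r,\theta)=(\mathbf r,\theta+\pi)$, and at a density point the differentials of these smooth maps agree. Now $\rho^*(d\eta\wedge dy)$ is the symplectic form restricted to the energy shell, so $\iota$ would preserve this form. But its value on $\partial_\theta$ and a displacement $\mathbf e$ is $\sqrt{E-V}\,(-\sin\theta,\cos\theta)\cdot\mathbf e$, which changes sign under $\iota$. This is a contradiction.

Fix $(\mathbf r,E)$ such that almost all directions at $\mathbf r$ are regular and never return. Let $f(\epsilon)=(2\pi)^{-1/2}\int\hat f(t)e^{-i\epsilon t}dt$ with $\hat f\in C_c^\infty$. We claim that
$$\phi_f=(\hbar\nu_0)^{-1/2}f(L)|\mathbf r\rangle \tag{9}$$
is a packet with measure $|\hat f(t)|^2dt\,d\theta/2\pi$ on the states $\Phi_t(\mathbf r,\theta)$.

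We use the standard short-time Weyl formula [13]. If $\hat f$ is supported close enough to 0, and $\sigma$ is an interior symbol or $\sigma=1$, then
$$\frac{\langle\mathbf r|f(L){\rm Op}(\sigma)|\mathbf r\rangle}{\hbar\nu_0}\to\int f\,d\epsilon\int\sigma(\mathbf r,\theta)\frac{d\theta}{2\pi}, \tag{10}$$
uniformly for $E\in I$ and $\mathbf r$ in compact sets off the walls. For such $f$, write the right-hand factor of $\bar f(L){\rm Op}(\sigma)f(L)$ as a time integral. Egorov's theorem and (10) then give the claim. By (i) it follows for $\hat f$ supported in any short interval.

A general $\hat f$ is a finite sum of such pieces. The cross terms of overlapping pieces follow by polarization. Those of disjoint pieces vanish, because in the absence of returns their measures are mutually singular. This proves the claim.

For the packet (9) we have ${\rm Re}\,d_{\alpha\beta}=|f|^2h$, where $h(\epsilon)=\nu_{\alpha\beta}(\mathbf r,E+\hbar\epsilon)/\nu_0$. By (ii), $\int|f|^2h\to p_{\alpha\beta}\int|f|^2$ for every such $f$. Polarizing between $f$ and $fe^{-it\epsilon}$ shows that the Fourier transform of $|f|^2h$ converges boundedly to that of $p_{\alpha\beta}|f|^2$. The compactness in (ii) turns this into convergence in $L^1_{\rm loc}$. Choosing $f$ without zeros on $[0,1]$, we find
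$$\int_0^1\big|\nu_{\alpha\beta}(\mathbf r,E+\hbar\epsilon)/\nu_0-p_{\alpha\beta}(\mathbf r,E)\big|\,d\epsilon\to0 \tag{11}$$
for almost every $(\mathbf r,E)$.

Since $|\nu_{\alpha\beta}|\le\nu$, Eq. (10) bounds the left side of (11) uniformly for $\mathbf r$ in a compact set $\Omega'\subset\Omega$. We integrate over $\Omega'\times I$ by dominated convergence, and remove the shift $\hbar\epsilon$ by continuity of translations in $L^1$. By (6), the rest of $\Omega$ contributes at most a constant times $|\Omega\setminus\Omega'|$. Thus $\nu_{\alpha\beta}/\nu_0\to p_{\alpha\beta}$ in $L^1(\Omega\times I)$, and in particular $\nu/\nu_0\to1$. The function $xy/z$ is Lipschitz on $0\le x,y\le z$, so we may pass to the limit in (2). This proves (A).

We turn to (B). The idea is that short-time propagation gives a lower bound on $M$ which already exhausts the sum rule, leaving no weight for long-time effects. By continuity and polarization it suffices to treat $M(U,U)$ for a smooth complex $U$ of bounded support. Equation (1) gives
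$$M^{\rm cl}(dw)=2w^2\int|B(w,\rho)|^2d\rho\,dw,\qquad B=\frac1{2\pi}\int e^{-iwt}U(\mathbf r_\rho(t))\,dt . \tag{12}$$
Its mass is $\langle|\dot U|^2\rangle=2\int(E-V)|\nabla U|^2$. By the local Weyl law [13] and (6), $n/\nu_0\to E-V$ weakly. Hence (5) gives
$$M(\mathbb R)\to M^{\rm cl}(\mathbb R). \tag{13}$$

Choose $\varphi\in C_c^\infty$ with $\|\varphi\|_2=1$, and define coherent vectors in the channel space of probe $\beta$:
$$c_\rho(n)=\Big(\frac{\pi\sqrt\hbar}{W_\beta}\Big)^{1/2}\varphi\Big(\frac{\eta_n-\eta}{\sqrt\hbar}\Big)e^{-i\eta_ny/\hbar}.$$
Then $\|c_\rho\|\le1+o(1)$ uniformly. Integration over $y$ and then $\eta$ gives $\int|c_\rho\rangle\langle c_\rho|\,d\rho\le2\pi\hbar$.

Let $\mathsf U(\epsilon',\epsilon)$ be the channel matrix of $U$ between incoming scattering states normalized to $\delta(\epsilon-\epsilon')$, and put $B_\hbar=\langle c_\rho,\mathsf Uc_\rho\rangle$. As in the Berezin-Lieb inequalities [15], we get ${\rm Tr}\,\mathsf U^\dagger\mathsf U\ge(1-o(1))\int|B_\hbar|^2d\rho/2\pi\hbar$. Dropping the bound states from (4), we obtain the inequality of measures
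$$M(dw)\ge(1-o(1))\,2|w|\Big[\int d\rho\int_{\epsilon(\epsilon+w)<0}|B_\hbar(\epsilon+w,\epsilon,\rho)|^2d\epsilon\Big]dw . \tag{14}$$

Let $\phi_{f,\rho}$ be the state with incoming amplitudes $f(\epsilon)c_\rho$, where $\hat f\in C_c^\infty$ and $\rho$ is regular. Put $\xi=\sqrt{E-\eta^2}$ and expand $\xi_n$ to first order in $\hbar\epsilon$. Up to $o(1)$ in norm, the corresponding free state in the strip, at the point $(x,y')$, is
$$\frac{\hat f(-x/2\xi)}{\sqrt{2\xi}}\sum_nc_\rho(n)\,e^{-i\xi_n(0)x/\hbar}\sqrt{\frac2{W_\beta}}\,\sin\frac{\eta_ny'}\hbar .$$
For each $x$ the sum is a packet of width $\sqrt\hbar$ centered on the free trajectory $\rho$.

If $\hat f$ is supported at sufficiently negative times, the Cook estimate used in (ii) shows that $\phi_{f,\rho}$ agrees with this state up to $o(1)$. It is then a packet with measure $|\hat f(t)|^2dt$ along the trajectory. By (i) the same holds for every $\hat f\in C_c^\infty$. By polarization and density, for all $f,f'\in L^2$,
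$$\iint\overline{f'(\epsilon')}\,B_\hbar\,f(\epsilon)\,d\epsilon\,d\epsilon'\to\int\overline{\hat f'}\hat f\,U(\mathbf r_\rho(t))\,dt=\iint\overline{f'(\epsilon')}\,B(\epsilon'-\epsilon,\rho)f(\epsilon)\,d\epsilon\,d\epsilon' . \tag{15}$$
The left side is bounded uniformly in $\rho$.

Consider the $L^2$ space on $\{\epsilon\epsilon'<0\}$ with measure $2|\epsilon'-\epsilon|\,d\epsilon\,d\epsilon'd\rho$. By (12), $\|B\|^2=M^{\rm cl}(\mathbb R)$. By (13) and (14), $\limsup\|B_\hbar\|\le\|B\|$. By (15) and dominated convergence in $\rho$, $B_\hbar\to B$ weakly. These facts force $B_\hbar\to B$ in norm. The right side of (14) therefore tends to $M^{\rm cl}$ in total variation. The difference of the two sides is a positive measure, whose mass tends to zero by (13). This proves the first part of (B).

Equations (5) and (6) bound the trace of the tail of the positive matrix $M(\kappa_j,\kappa_l)$ uniformly in $\hbar$. So the whole matrix of measures entering (7) converges in total variation, in the Hilbert-Schmidt norm. For ${\rm Im}\,\omega>0$ the Hermitian part of $Y_{\kappa\kappa}$ is nonnegative. The inverse in (7) then has norm at most $1/{\rm Im}\,\omega$, and locally uniform convergence follows.

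For real $\omega$ we use the weak-type inequality [16]. The Cauchy transform of a Hilbert-space valued measure of total variation $\delta$ has nontangential limits almost everywhere, and these exceed $\lambda$ in norm on a set of length at most $C\delta/\lambda$. Thus $Y\to Y^{\rm cl}$ in measure. The regularized determinant $\det_2(1+iY_{\kappa\kappa}/\omega)$ is analytic and nonzero in the upper half plane. By Privalov's uniqueness theorem [16] its boundary values vanish only on a null set, and the same holds classically. Hence the inverses in (7) exist almost everywhere, and continuity of inversion completes the proof of (B).

Results (A) and (B) take the limits $\omega\to0$ and $\hbar\to0$ in opposite orders, and they are consistent. Let $U_{\rm in}$ and $U_{\rm out}$ be the values of a real profile at the two ends of a trajectory. Two integrations by parts give
$$Y^{\rm cl}=\frac1\pi\int U'_{\rm in}(U_{\rm in}-U_{\rm out})\,d\rho-i\omega\big\langle(U-U_{\rm out})(U'-U'_{\rm in})\big\rangle+o(\omega)$$
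as $\omega\to0$ along the positive imaginary axis. Indeed, the remainder is at most $C|\omega|\int\tau\min(1,|\omega|\tau)\,d\rho$, where the dwell time $\tau$ obeys $\int\tau\,d\rho=\pi|\Omega|$. Inserting this in (7), the coefficient of $-i\omega$ in $g^{\rm cl}_{\alpha\beta}$ is
$$\mathcal E_{\alpha\beta}+\int_\Omega(p^{\rm out}_\alpha-\chi_\alpha)\,(1+K)^{-1}(p^{\rm in}_\beta-\chi_\beta)\,d\mathbf r .$$
If $K$ is injective and its strength tends to infinity, only $\mathcal E_{\alpha\beta}$ remains.

We now treat the T-shaped wire. Unfolding the horizontal walls turns $y$ into a circle, which we rescale to unit length. The openings form an arc of length $\ell=1-c=1/Q$, where $Q=1+b$. Each crossing of $\Omega$ rotates the circle by $s=\gamma\tan\theta$, with $\gamma=a/2Q$. An electron is reflected when its return time to the arc is even; a similar reduction appears in Ref. [17]. Irrational rotations always reach the arc, so (H) holds.

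Let $r(s)$ be the fraction of the circle covered by excursions of even length, and put $F=1-2r$. Both are even and of period 1. For uniform $\theta$, the variable $s$ has a Cauchy distribution, so modulo 1 its density is
$$P(s)=\frac{\sinh2\pi\gamma}{\cosh2\pi\gamma-\cos2\pi s},$$
which decreases on $[0,\frac12]$. Time reversal gives $p^{\rm in}_1=p^{\rm out}_1\equiv p_1$. Mirror symmetry gives $\int p_1=|\Omega|/2$ and $\int p_{11}=|\Omega|\int_0^{1/2}rP\,ds$. Therefore
$$\mathcal E_{11}=-\frac{|\Omega|}2\int_0^{1/2}FP\,ds-\int_\Omega\big(p_1-\tfrac12\big)^2d\mathbf r. \tag{16}$$

We find $r$ from Slater's three-gap theorem [18]. Suppose that $qs\equiv\delta$ and $q's\equiv-\delta'$ modulo 1, with $q'\delta+q\delta'=1$ and $0<\delta,\delta'\le\ell\le\delta+\delta'$. Then the return times are $q$, $q'$ and $q+q'$, and their excursions cover the fractions $q(\ell-\delta)$, $q'(\ell-\delta')$ and $(q+q')(\delta+\delta'-\ell)$.

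As in Ref. [19], let $s$ lie between Farey neighbors $j/q<j'/q'$ with $q,q'\le Q\le q+q'$. Put
$$\delta=qs-j,\quad \delta'=j'-q's,\qquad x=q\ell,\quad x'=q'\ell,\quad z=(s-j/q)/\ell^2 .$$
The theorem applies directly in the *middle zone* $\delta,\delta'\le\ell$. In the *left zone* $\delta'>\ell$ it applies after replacing $(q',\delta')$ by $(q'+kq,\delta'-k\delta)$. The right zone is symmetric. Thus $r$ is linear between the nodes
$$z_k=\frac{1-x}{x(x'+kx)},\qquad k\ge0,$$
and on the middle zone $z_0<z<1/x$. Each of these intervals has length at most 1.

If $q$ is even, $r=x(1-xz)$ on the whole of the left and middle zones. If $q$ is odd, $r(z_k)$ is $0$ for even $k+q'$, and $1-x(1-xz_k)$ for odd $k+q'$. The graph of $r$ in the left zone is then a row of tents.

For $b\le1$ we take $q=q'=1$. Then $r(c/k)$ is $0$ for even $k$ and $c(k+1)/k$ for odd $k$, while $r=2c$ on $[c,\frac12]$. The tent with odd $k\ge3$ has area $c^2/k(k-1)$, and these areas sum to $(1-\ln2)c^2$. With $C_0=1+2\ln2$,
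$$2\int_0^{1/2}r\,ds=2c-C_0c^2\le1/C_0 . \tag{17}$$

Over a tent of height $h$ and base $D$, the running integral of $r-h/2$ never exceeds $hD/8$ and ends at zero. Here $h\le\frac23$, and $D$ is at most the abscissa of the left end of the tent. Hence $\int_0^sr\le5s/12<s/C_0$ for $0<s\le c/2$. On $[c/2,\frac12]$ this integral is convex in $s$, so (17) extends the bound $s/C_0$ to all of $[0,\frac12]$. As $P$ decreases, $2\int_0^{1/2}rP\le1/C_0$. With (16) this is the inequality in (8).

As $a\to\infty$, $P\to1$ uniformly. Consider a point at an irrational fraction of the way across $\Omega$. The pair formed by $s$ and the first hit on a vertical side becomes uniform on the torus, since all its nontrivial Fourier coefficients decay exponentially in $\gamma$. The parity of the exit time is almost everywhere continuous on the torus. Right-movers and left-movers therefore have the same limiting probability of leaving through the side they face, so $p_1\to\frac12$. Equations (16) and (17) now give the limit in (8).

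For $b>1$ we show that the primitive $G=\int F\,dz$, started at $s=0$, is nonnegative for $s\le\frac12$. As $P$ is strictly decreasing and $G\not\equiv0$, integration by parts in (16) then gives $\mathcal E_{11}<0$.

Except in the middle zone when $q$ and $q'$ are both odd, $r$ vanishes at one end of each linear piece described above. Such a piece has $\int F\ge0$. Inside any piece, $G$ dips at most $\frac14$ below the smaller of its end values. For pieces of length at most 1 this follows from $|F|\le1$. For the long piece of an even $q$ the dip is $(1-1/2x)_+^2\le\frac14$, and for that of an even $q'$ it is zero.

For odd $q$, the mean of $F$ over a tent equals $x(1-xz)$ at the peak. The peak lies to the left of the midpoint, because $z_k$ is convex in $k$. Hence, at every zero $z_k$ of $r$,
$$\int_0^{z_k}F\,dz\ge xz_k-\tfrac12(xz_k)^2 . \tag{18}$$

Suppose $q$ and $q'$ are both odd, and put
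$$u=\frac{1-x}{x'},\quad v=\frac{(1-u)x'}x,\quad \lambda=\frac{x'}{x+x'},\quad \Lambda=\lambda-\frac{\lambda^2}2 .$$
Both $u$ and $v$ lie in $[0,1]$. At $z_1=u\lambda/x$, $z_0=u/x$ and $1/x$, the function $F$ equals $1$, $2x(1-u)-1$ and $2x'v-1$. Using (18) and its mirror image, in which $u$ becomes $1-v$, the three zones give
$$\int_{\rm left}F\ge u(1-u)+\Lambda u^2,\quad \int_{\rm mid}F=v(v-u)-u(1-u),\quad \int_{\rm right}F\ge v(1-v). \tag{19}$$
The total is at least $v(1-u)+\Lambda u^2\ge0$. The first two zones sum to at least $v(v-u)+\Lambda u^2$. This is nonnegative if $\lambda\ge\frac13$, since then $\Lambda>\frac14$. Otherwise $x'<x/2$, and it is at least $-uv\ge-\frac18$.

Thus $G$ has a nonnegative increment across every Farey interval, and never falls more than $\frac38$ below its value at the start of that interval. It remains to examine the first interval, where $q=1$ and $q'=\lfloor Q\rfloor\ge2$. We must show that $G\ge0$ there, and that $G\ge\frac38$ at its end if $q'\ge3$. For $q'=2$ this interval is all of $[0,\frac12]$.

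In its left zone, take a tent with peak $z_k$, $k\ge1$, so that $N=q'+k$ is odd, $N\ge3$ and $N>Q$. By (18), $G\ge(Q-1)/2(N+1)$ at the left end of the tent. $G$ is concave where $r$ rises. Where $r$ falls, $G$ dips by at most $(z_{k-1}-z_k)/4\le(Q-1)/4(N-1)$, which does not exceed the previous bound. Hence $G\ge0$ throughout the left zone.

If $q'$ is even, the rest of the interval is a single piece on which $G$ is concave, with nonnegative increment. For $q'\ge4$ we have $xz_0\ge\frac34$, so (18) gives $G(z_0)\ge\frac{15}{32}$.

If $q'$ is odd, then $\frac23\le u\le1$, $\Lambda\ge\frac{15}{32}$ and $v\ge3(1-u)$. Beyond $z_0$ the odd return time $q'$ covers the fraction $x'^2(z-z_0)$, so $F\ge2x'^2(z-z_0)-1$. Thus $G$ falls below $G(z_0)$ by at most $1/4x'^2\le(u+\frac13)^2/4$. By (19), $G(z_0)\ge u(1-u)+\frac{15}{32}u^2$. This concave function exceeds the preceding convex one at $u=\frac23$ and $u=1$, hence in between. Finally, at the end of the interval $G\ge3(1-u)^2+\frac{15}{32}u^2\ge\frac{15}{37}>\frac38$. This proves (C).

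In summary, we have derived the many-mode admittance of an individual two-dimensional conductor, both at first order in frequency with Thomas-Fermi screening and at finite frequency with nonlocal Hartree screening. By (A) and (C), for any fixed T-shaped wire the fraction of Fermi energies in $[E,2E]$ with a capacitive response tends to zero as $E\to\infty$. The capacitive windows found by Wang and Guo thus become exceptional when many subbands are open. Our results give no rate of convergence. They do not cover classical dynamics with stable islands, and (B) assumes an interaction that is smooth at short distances. Removing these restrictions, and treating nonlinear screening, remain open.
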